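\documentclass[pre,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\bs}{\bar\sigma}

\begin{document}

\title{A simple water model in disordered porous media: fragile transitions and a persistent density anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-dimensional associating lattice gas in a matrix of fixed random obstacles is analyzed in the thermodynamic limit. Simulations have suggested that its coexistence lines shift and shorten gradually, and that a dense matrix removes both the liquid-liquid transition and the anomalies. We prove that no coexistence line can shift with the obstacle density. At any fixed low temperature, the density jumps, the latent heat and the sublattice order tend to zero as the obstacle density decreases to zero, although they are of order one in the bulk. At every temperature and obstacle density, the density jump and the sublattice order vanish exactly if there is even one phase whose density profile is determined by the matrix. In contrast, a temperature of maximum density exists at every obstacle density below one.
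\end{abstract}

\maketitle

\section{Introduction}

Lattice models in which an open bonded structure competes with a compact one reproduce several anomalies of water. They are also used to test the proposal that supercooled water has a low density liquid (LDL) and a high density liquid (HDL) phase~\cite{poole}. The associating lattice gas~\cite{hb,bhb} is one of the simplest examples. It has a gas phase, a fourfold degenerate LDL, a threefold degenerate HDL and a line of temperatures of maximum density (TMD). Its bulk phase diagram was reexamined in Refs.~\cite{fosd,ifod}.

Experiments on supercooled water often use confinement to avoid freezing, so it matters which bulk properties survive in a porous medium. Simulations of anomalous liquids show that a disordered matrix weakens the liquid-liquid transition~\cite{strek}. Furlan, Fiore and Barbosa~\cite{ffb} simulated the associating lattice gas on a $35\times35$ lattice with a fraction $p$ of the sites blocked. They found coexistence lines that move to higher chemical potential as $p$ grows, and a liquid-liquid transition that is present at $p=0.08$ and $0.24$ but absent at $0.40$. They concluded that a dense matrix also suppresses the anomalies, although a short TMD line remained visible at $p=0.40$.

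A random matrix acts like a random field~\cite{degennes}, and the arguments of Imry, Ma and Wortis~\cite{im,iw} suggest that in two dimensions even a dilute matrix should round the transitions. Aizenman and Wehr~\cite{aw} proved rounding for the quantity conjugate to the disorder. Their theorem needs either monotonicity (an FKG property) or some continuity of the disorder distribution; see Proposition 2.3.1 of Ref.~\cite{greenblatt}. The quantitative version of Dario, Harel and Peled~\cite{dhp} assumes Gaussian disorder. The closest result for obstacles is that of Ayuso Ventura, Chiarini, Helmuth and Powell~\cite{achp}, who proved that site dilution destroys the crystal of the hard-core gas on the square lattice. Their proof also uses monotonicity.

These theorems do not cover the associating lattice gas. Its interactions are frustrated, no monotonicity is known, and the disorder takes only two values. Here we prove four results for this model.
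\begin{enumerate}
\item The pressure is continuously differentiable in $p$, and no coexistence line can shift with $p$.
\item If one phase has a density profile determined by the matrix, then there is no density jump and no sublattice order. This holds at every temperature and every $0<p<1$.
\item At low temperature, with no further assumption, the jumps and the sublattice order tend to zero as $p\downarrow0$. Thus the bulk transitions collapse already at $p=0^+$.
\item The density anomaly exists for every $0<p<1$.
\end{enumerate}
We do not prove exact vanishing of the jumps without the hypothesis of the second result. The case left open is a spin-glass-like one, in which no phase has a density profile determined by the matrix.

Section~\ref{sec:model} defines the model and describes its bulk phases. Section~\ref{sec:methods} sets up the infinite-volume states. The theorems are proved in Sec.~\ref{sec:results} and discussed in Sec.~\ref{sec:conclusion}.

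\section{The Model}\label{sec:model}

Let $\LL$ be the triangular lattice, generated by unit vectors $e_1,e_2$ at an angle of $60^\circ$, and put $e_3=e_2-e_1$. The four cosets of $2\LL$ are the sublattices. A site is empty ($s_x=0$) or holds a molecule ($s_x=a\in\{1,2,3\}$) with two inert arms along $\pm e_a$ and four active arms. We write $\sigma_x$ for the occupation variable and $\bs_x=1-\sigma_x$.

Neighboring molecules are bonded if both facing arms are active. With the standard choice $u=v=1$ of the couplings of Ref.~\cite{ffb},
\begin{equation}
{\cal H}=N_r-N_b-\mu N ,
\end{equation}
where $N$, $N_b$ and $N_r$ count molecules, bonded pairs and unbonded neighboring pairs of molecules. We put $\beta=1/T$.

Consider first the bulk system on a torus with $V$ sites. Let $U=4N-2N_b$ be the number of unbonded active arms, and $N_v$ the number of neighboring pairs of empty sites. Since $N_b+N_r=6N-3V+N_v$,
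\begin{align}
{\cal H}&=\tfrac12U+N_r-(\mu+2)N \label{eq:low}\\
&=U+N_v+(\mu-2)(V-N)-(\mu+1)V. \label{eq:high}
\end{align}
Put $e_0=-\max\{0,\frac34(\mu+2),\mu+1\}$. Then ${\cal H}-e_0V$ is a sum of nonnegative local terms in which each unbonded active arm costs at least $1/2$. This follows from (\ref{eq:low}) for $\mu\le-2$, from (\ref{eq:high}) for $\mu\ge2$, and from a convex combination of the cases $\mu=\pm2$ in between.

Exactly eight configurations of the plane have no unbonded active arm. One is the empty lattice. If the lattice is full, inert arms must face inert arms, so the inert axes form complete lines. These cannot cross, which leaves the three HDL configurations.

In the remaining case some vacancy, say at $0$, is adjacent to a molecule. That molecule points an inert arm at $0$ and active arms at their two common neighbors. Hence all six neighbors of $0$ are occupied, with radial inert axes. The molecule at $e_1+e_2$ is bonded to $e_1$ and $e_2$, so its inert axis points at $2e_1$. The site $2e_1$ then faces inert arms along two different axes and must be empty. Iterating, the vacancies fill one sublattice. This gives the four LDL configurations.

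We call these eight configurations references. Group the sites into $2\times2$ cells, which form a square lattice, and measure distances between cells in the maximum norm. By compactness there is $R$ with the following property: if no unbonded active arm lies within distance $R$ of a cell, then the $3\times3$ block around that cell agrees with a reference.

A cell is \emph{correct}, with label $i$, if the configuration agrees with reference $i$ within distance $R+1$. A \emph{contour} is a connected component of incorrect cells, diagonal contacts included, together with its configuration. A contour with $k$ cells contains at least $ck$ unbonded active arms, with $c>0$. This is the Peierls condition, uniformly in $\mu$. For small $T$ and $|\mu|\le3$, Pirogov-Sinai theory~\cite{zahradnik,bi} therefore gives the following facts.

\begin{itemize}
\item[(B1)] Certain references $i$, called stable, generate extremal $2\LL$-periodic Gibbs measures $\nu_i$. Every $2\LL$-periodic Gibbs measure is a mixture of these. Lattice symmetries permute the $\nu_i$ as they permute the references. A stable reference has energy $e_0+o(1)$ per site as $T\to0$. Under $\nu_i$, the configuration equals reference $i$ outside the contours and their interiors. A given cell lies in, or is enclosed by, a contour of at least $k$ cells with probability at most $e^{-c\beta k}$.
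\item[(B2)] Let $i$ be any reference and $W$ a finite set of cells. The partition function of the configurations with outer label $i$, whose contours and their interiors lie in $W$, is at most $\exp(4\beta P|W|+C|\partial W|)$. Here $P\ge-e_0$ is the bulk pressure and $C$ does not depend on $T$.
\end{itemize}
The bulk has a gas-LDL transition near $\mu=-2$ and an LDL-HDL transition near $\mu=2$. Their density jumps tend to $3/4$ and $1/4$ as $T\to0$.

The matrix is introduced by blocking each site independently with probability $p\in(0,1)$, the parameter called $\rho_o$ in Ref.~\cite{ffb}. We set $\eta_x=1$ at blocked sites, where $s_x=0$ is imposed, and $\eta_x=0$ at open sites. Let $Z_\Lambda^\eta(\xi)$ be the partition function in $\Lambda$ with boundary condition $\xi$. If $|\partial\Lambda|$ is the number of boundary edges, then
\begin{equation}\label{eq:boundary}
|\ln Z^\eta_\Lambda(\xi)-\ln Z^\eta_\Lambda(0)|\le\beta|\partial\Lambda| .
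\end{equation}
Given all the other sites, a site is empty with probability at least $q_*=(1+3e^{\beta(\mu+6)})^{-1}$. The pressure is
\[
P(T,\mu,p)=T\lim_{\Lambda\uparrow\LL}|\Lambda|^{-1}\,\E\ln Z_\Lambda^\eta ,
\]
with the limit taken along boxes. Fixing the number of obstacles gives the same limit, since one obstacle changes $\ln Z$ by at most $|\ln q_*|$.

For a local function $g$, let $P_g(h)$ be the pressure after $-4h\sum_{x\in2\LL}g_x$ is added to ${\cal H}$, where $g_x$ is the translate of $g$ by $x$. This function is convex, and we define the jump
\[
J(g)=P_g'(0^+)-P_g'(0^-).
\]
If $g$ is the mean occupation of a cell, $J(g)$ is the density jump $\Delta\rho$. If $g=\sigma_0-\sigma_{e_1}$, it measures the sublattice order, and it is close to $2$ in the bulk LDL at low temperature.

\section{The Methods}\label{sec:methods}

We use metastates~\cite{aw,ns} in a form suited to obstacles. For a Gibbs measure $\nu$ and a finite set $\Lambda$, put $\nu^\Lambda=\nu(\,\cdot\,|s_\Lambda=0)$. A \emph{metastate} is a $2\LL$-invariant law of a pair $(\eta,\nu)$ such that $\eta$ is the random matrix, $\nu$ is almost surely a Gibbs measure for $\eta$, and
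\begin{equation}\label{eq:cavity}
\eta_\Lambda\ \text{is independent of}\ (\eta_{\Lambda^c},\nu^\Lambda)\quad\text{for every finite }\Lambda .
\end{equation}
From now on $\E$ denotes the average over this law.

To construct a metastate, take the Gibbs measure in a large box with a boundary condition that does not depend on $\eta$. Move the origin to a uniformly chosen point of $2\LL$ in the box, and pass to a subsequential limit in law. Property (\ref{eq:cavity}) holds in finite volume because $\nu^\Lambda$ does not involve $\eta_\Lambda$. It passes to the limit because $\nu(s_\Lambda=0)$ is bounded below, which makes $\nu\mapsto\nu^\Lambda$ continuous. The parameters may vary along the sequence, provided they converge. For the same reason, limits of metastates are metastates.

Apply this construction with a field $h$ that tends to $0^+$ or to $0^-$ sufficiently slowly. By convexity of $P_g$, we obtain two metastates at $h=0$ with
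\begin{equation}\label{eq:jump}
J(g)\le\E^+\nu(g)-\E^-\nu(g).
\end{equation}

For any obstacle pattern $\zeta$ in $\Lambda$, define
\[
F_\Lambda(\zeta)=\ln\nu^\Lambda(Z_\Lambda^\zeta),\qquad
f_\Lambda(\zeta)=\E[F_\Lambda(\zeta)\mid\eta_{\Lambda^c}].
\]
Both vanish if all of $\Lambda$ is blocked. When no argument is shown we mean $\zeta=\eta_\Lambda$. The Gibbs property and (\ref{eq:cavity}) give
\[
F_\Lambda=-\ln\nu(s_\Lambda=0),\qquad f_\Lambda=\E[F_\Lambda\mid\eta].
\]
Let $\zeta\vee A$ denote $\zeta$ with the set $A$ also blocked. For $A\subset\Lambda$ the Gibbs property further gives
\begin{equation}\label{eq:consistent}
F_\Lambda-F_\Lambda(\eta_\Lambda\vee A)=F_A,\qquad
f_\Lambda-f_\Lambda(\eta_\Lambda\vee A)=f_A .
\end{equation}

The next lemma is the fluctuation argument of Aizenman and Wehr~\cite{aw}, written for two-valued disorder.

\begin{lemma}\label{lem:aw}
At given $(T,\mu,p)$, the functions $f_\Lambda$ are almost surely the same for all metastates.
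\end{lemma}

\begin{proof}
Let $D_\Lambda(\eta)$ be the difference between the functions $f_\Lambda$ of two metastates. By (\ref{eq:boundary}), $|D_\Lambda|\le2\beta|\partial\Lambda|$. We use the orthonormal basis
\[
\chi_S=\prod_{x\in S}\frac{\eta_x-p}{\sqrt{p(1-p)}}
\]
indexed by finite sets. If $x\in S\subset\Lambda$, then $D_\Lambda-D_{\{x\}}$ does not depend on $\eta_x$, by (\ref{eq:consistent}). Hence
\[
\hat D(S):=\E[D_\Lambda\chi_S]=\E[D_{\{x\}}\chi_S]
\]
depends only on $S$. It is $2\LL$-invariant, and $\sum_{S\ni x}\hat D(S)^2<\infty$.

For a box $\Lambda$ of even side $L$, put
\[
G_\Lambda=\E[D_\Lambda\mid\eta_\Lambda]-\E D_\Lambda=\sum_{\emptyset\ne S\subset\Lambda}\hat D(S)\chi_S .
\]
Then $|G_\Lambda|\le CL$, and
\[
b_L:=\frac{\E G_\Lambda^2}{L^2}
=\frac1{L^2}\sum_{x\in\Lambda}\ \sum_{x\in S\subset\Lambda}\frac{\hat D(S)^2}{|S|}
\longrightarrow
b:=\frac14\sum_{x\in\text{cell}}\ \sum_{S\ni x}\frac{\hat D(S)^2}{|S|}.
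\]

Take $L=n!$ and tile $\Lambda$ by boxes $B$ of fixed even side $\ell$. The variables $G_B$ are independent and identically distributed, so $L^{-1}\sum_BG_B$ converges in law to a centered Gaussian of variance $b_\ell$. By orthogonality, its mean square distance from $G_\Lambda/L$ is $b_L-b_\ell$. Letting $n\to\infty$ and then $\ell\to\infty$ shows that $G_\Lambda/L$ converges in law to a Gaussian of variance $b$.

Since $G_\Lambda/L$ is bounded, $b=0$. All the $\hat D(S)$ therefore vanish, so $D_{\{x\}}$ does not depend on $\eta_x$. It is zero when $\eta_x=1$, and so it is zero. Blocking the sites of $\Lambda$ one at a time in (\ref{eq:consistent}) gives $D_\Lambda=0$.
\end{proof}

The lemma equates averages of $\ln\nu(\bs_x)$, whereas the density involves averages of $\nu(\bs_x)$. Monotonicity or continuous disorder is normally used to pass from one to the other. Theorems~\ref{thm:regular} and~\ref{thm:collapse} make this step by other means.

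\section{Results}\label{sec:results}

\subsection{Structural and thermodynamic behavior}

We begin with the displacement of the coexistence lines. The following is a rigorous form of the criterion of Imry and Wortis~\cite{iw}.

\begin{theorem}\label{thm:pinned}
The derivative $\partial P/\partial p$ exists and is jointly continuous for $T>0$, $\mu\in\mathbb R$ and $0<p<1$. For every metastate and every site $x$,
\begin{equation}\label{eq:dp}
\frac{\partial P}{\partial p}=\frac{T}{1-p}\,\E\ln\nu(\bs_x).
\end{equation}
Moreover, fix $T$ and let $\mu_c(p)$ be continuous on an interval contained in $(0,1)$. If $\Delta\rho\ge\delta>0$ at $(T,\mu_c(p),p)$ throughout this interval, then $\mu_c$ is constant.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:aw}, the right side of (\ref{eq:dp}) does not depend on the metastate. A translate of a metastate is a metastate, so it does not depend on $x$ either. In a finite box,
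\[
\frac{\partial}{\partial p}\frac{\E\ln Z_\Lambda^\eta}{|\Lambda|}
=\frac1{(1-p)|\Lambda|}\sum_{x\in\Lambda}\E\ln\langle\bs_x\rangle_\Lambda .
\]
Let the box grow while the parameters converge to $(T,\mu,p)$ in any manner. Every subsequence has a further subsequence that generates a metastate. Hence this expression converges to $(1-p)^{-1}\E\ln\nu(\bs_x)$. Convergence along all such sequences implies that the convergence is locally uniform and the limit is continuous. This proves the first assertion.

For the second, fix $p_1$ and let $p_2\to p_1$. Put $\mu_j=\mu_c(p_j)$, $h=|\mu_2-\mu_1|/2$ and
\[
\Psi(p)=P(T,\mu_2+h,p)+P(T,\mu_2-h,p)-2P(T,\mu_2,p).
\]
The jump at $\mu_2$ gives $\Psi(p_2)\ge\delta h$.

If $h>0$, the interval $[\mu_2-h,\mu_2+h]$ lies strictly on one side of $\mu_1$ and shrinks to it. The monotone function $\partial_\mu P(T,\cdot,p_1)$ has one-sided limits, so $\Psi(p_1)=o(h)$. Continuity of $\partial_pP$ gives $\Psi(p_2)-\Psi(p_1)=o(|p_2-p_1|)$. Therefore $h=o(|p_2-p_1|)$, and $\mu_c$ has derivative zero everywhere.
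\end{proof}

The shifting lines seen in Ref.~\cite{ffb} therefore cannot persist, as shifting lines of density jumps, in the infinite system.

We next ask whether phases can coexist at all. Call a metastate \emph{regular} if each local density $\nu(\sigma_x)$ is almost surely a function of $\eta$. Regularity does not by itself mean uniqueness: at $p=0$, each of the coexisting phases $\nu_i$ defines a regular metastate.

\begin{theorem}\label{thm:regular}
Let $T>0$, $\mu\in\mathbb R$ and $0<p<1$. Suppose that one regular metastate exists. Then, in all metastates, the law of $\sigma$ under $\nu$ is almost surely the same function of $\eta$. In particular, $J(g)=0$ for every local function $g$ of the occupation variables. There is no density jump and no sublattice order.
\end{theorem}

\begin{proof}
\emph{Step 1: an identity with positive coefficients.}
Call an open site $x$ \emph{removable} in a pattern $\zeta$ if, for some $e\in\{\pm e_1,\pm e_2,\pm e_3\}$, the sites $y_1=x+e$ and $y_2=x+2e$ and all their neighbors other than $x$ are blocked. Let $\Lambda$ contain all these sites. Define $\zeta_0=\zeta\vee\{x\}$ and $\zeta_1=\zeta$. Obtain $\zeta_2$ from $\zeta$ by opening $y_1$, and $\zeta_3$ by opening both $y_1$ and $y_2$.

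The opened sites form a chain attached only to $x$. Classify a site as empty, active along $e$, or inert along $e$. With $z=e^{\beta\mu}$ and $t=e^\beta>1$, the transfer matrix of the chain is
\[
M=\begin{pmatrix}1&2z&z\\1&2zt&z/t\\1&2z/t&z/t\end{pmatrix}.
\]
For $k=0,\dots,3$, the partition function $Z_\Lambda^{\zeta_k}$ is obtained by inserting one factor into the sum defining $Z_\Lambda^\zeta$. This factor is the component of $M^k(1,0,0)^{\mathsf T}$ selected by the class of $s_x$. The Cayley-Hamilton theorem thus gives, for every boundary condition,
\begin{equation}\label{eq:ch}
c_2Z_\Lambda^{\zeta_2}=Z_\Lambda^{\zeta_3}+c_1Z_\Lambda^{\zeta_1}+c_0Z_\Lambda^{\zeta_0}.
\end{equation}
Here $c_2$ is the trace of $M$, $c_1$ is the sum of its principal $2\times2$ minors, and $c_0=-\det M$:
\begin{align*}
c_2&=1+z(2t+t^{-1}),\\
c_1&=z(2t-1)(t-1)/t+2z^2(1-t^{-2}),\\
c_0&=2z^2(1-t^{-1})(t-t^{-1}).
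\end{align*}
All three coefficients are positive.

\emph{Step 2: blocking a removable site.}
Put $X(\zeta)=F_\Lambda(\zeta)-f_\Lambda(\zeta)$. This is a function of $(\eta_{\Lambda^c},\nu^\Lambda)$ with zero conditional mean given $\eta_{\Lambda^c}$.

In the regular metastate, $F_{\{y\}}=f_{\{y\}}$ for every $y$. By (\ref{eq:consistent}), $X(\zeta)=X(\zeta\vee\{y\})$ on the event $\eta_\Lambda=\zeta$. This event has positive probability and is independent of both sides, so the equality holds almost surely. Blocking all sites in turn gives $X\equiv0$ in the regular metastate.

In any metastate, integrating (\ref{eq:ch}) against $\nu^\Lambda$ shows that the numbers $e^{F_\Lambda(\zeta_k)}$ satisfy the same linear relation. In the regular metastate these numbers equal $e^{f_\Lambda(\zeta_k)}$. By Lemma~\ref{lem:aw}, $f_\Lambda$ is common to all metastates. Hence in any metastate
\[
e^{X(\zeta_2)}=\sum_{k=0,1,3}\pi_k\,e^{X(\zeta_k)},
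\]
where the $\pi_k$ are positive, sum to one and depend only on $\eta_{\Lambda^c}$.

Jensen's inequality gives $X(\zeta_2)\ge\sum_k\pi_kX(\zeta_k)$. Both sides have mean zero, so equality holds almost surely. By strict convexity, $X(\zeta_0)=X(\zeta_1)$. Thus blocking a removable site does not change $X$.

\emph{Step 3: repeated removals reach every site.}
This is a bootstrap percolation problem, and we use the growing droplet argument of van Enter~\cite{vanenter}. Write $(i,j)$ for $ie_1+je_2$, and suppose that the hexagon
\[
\{(i,j):|i|,|j|,|i+j|\le n\},\qquad n\ge2,
\]
is blocked. The next ring consists of six corners and six sides of $n$ sites each. One side is $\{(i,n+1):-n\le i\le-1\}$.

If $(i-1,n+1)$ is a blocked site of this side, then the next site $(i,n+1)$ of the side is either blocked or removable with $e=-e_2$. By reflection, removal also proceeds in the opposite direction. A single obstacle therefore lets us block the whole side. Once all six sides are blocked, each open corner is removable, with $e$ pointing to the center.

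The hexagon thus grows forever if the initial hexagon with $n=2$ is blocked and every side of every later ring contains an obstacle. This event has probability
\[
p^{19}\prod_{n\ge2}\bigl[1-(1-p)^n\bigr]^6>0 .
\]
By ergodicity it occurs, almost surely, around some center.

\emph{Step 4: conclusion.}
Fix a finite set $A$. By Step 3, almost surely some finite sequence of removals blocks all of $A$. Consider the event that such a sequence exists and involves only sites of $\Lambda$. Extra obstacles never prevent a removal. We can therefore apply the same sequence to $\eta_\Lambda\vee A$, skipping sites already blocked, and reach the same final pattern.

On this event, Step 2 gives $X(\eta_\Lambda)=X(\eta_\Lambda\vee A)$, and (\ref{eq:consistent}) gives $F_A=f_A$. Letting $\Lambda\uparrow\LL$, we find that in every metastate
\[
\nu(s_A=0)=e^{-f_A(\eta)}\qquad\text{almost surely}.
\]
These probabilities determine the law of $\sigma$ by inclusion-exclusion. The assertion about $J(g)$ follows from (\ref{eq:jump}).
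\end{proof}

The hypothesis holds in two familiar situations. The first is that, for some $2\LL$-periodic boundary condition, the local densities converge in probability as the box increases to the plane in an arbitrary way. The second is that $(T,\mu,p)$ is a limit of points having metastates with
\begin{equation}\label{eq:local}
\E\Bigl|\nu(\sigma_x)-\E\bigl[\nu(\sigma_x)\mid\eta_y,\ |y-x|\le r\bigr]\Bigr|\le\varepsilon(r)
\end{equation}
for one function $\varepsilon(r)\to0$. In both cases the approximation by local functions of $\eta$ passes to a limiting metastate, which is then regular.

Condition (\ref{eq:local}) says that the density responds to the matrix over a bounded length. An ordinary first-order transition, at which this length stays bounded on at least one side, therefore cannot carry a density jump for any $0<p<1$.

At low temperature and small $p$ we can dispense with regularity.

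\begin{theorem}\label{thm:collapse}
There is $T_0>0$ with the following property. Let $g$ be a linear combination of the occupation variables of a cell and the cell averages of the energy and of the number of bonds. Then, for each fixed $0<T<T_0$,
\[
\lim_{p\downarrow0}\ \sup_{|\mu|\le3}J(g)=0 .
\]
\end{theorem}

\begin{proof}
Constants $C$ in this proof may depend on $T$.

\emph{Step 1: long contours are rare.}
For a metastate, let $\kappa(d)$ be the probability under $\E\nu$ that a given cell lies in a contour of diameter at least $d$, possibly infinite. We claim that
\begin{equation}\label{eq:walls}
\kappa(d)\le C(p+e^{-d}).
\end{equation}
Take a box $\Lambda$ of $L\times L$ cells. Let $Y$ count its cells that lie in such contours and are farther than $d+R+2$ from the boundary. Then $Y$ depends only on $s_\Lambda$. Let $\langle\cdot\rangle$ be the bulk measure in $\Lambda$ with empty boundary condition.

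Fix the family $\Gamma$ of all contours of diameter at least $d$. The other contours cannot enclose a member of $\Gamma$, so (B2) applies to each remaining region. With the Peierls condition, this bounds the total weight of the configurations with family $\Gamma$ by
\[
\exp\Bigl(4\beta PL^2+CL-\tau\sum_{\gamma\in\Gamma}|\gamma|\Bigr),
\]
where $\tau\to\infty$ as $T\to0$.

By (\ref{eq:boundary}), the partition function is at least $\exp(4\beta PL^2-CL)$. The number of contours of $k$ cells through a given cell grows at most exponentially in $k$. Summing over $\Gamma$ therefore gives, for small $T$,
\[
\langle e^Y\rangle\le\exp(CL+L^2e^{-d}).
\]
If $\Lambda$ contains $N_o$ obstacles, the marginal of $\nu$ on $\Lambda$ has density at most $e^{CL}q_*^{-N_o}$ with respect to $\langle\cdot\rangle$. Hence
\[
\nu(Y)\le\ln\nu(e^Y)\le CL+CN_o+L^2e^{-d}.
\]
Averaging, dividing by $L^2$ and letting $L\to\infty$ proves (\ref{eq:walls}).

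\emph{Step 2: the local phase is constant over distances $p^{-2/3}$.}
Take $p_n\to0$, $\mu_n\to\mu$ and a convergent sequence of metastates, with averages $\E_n$ and limit $\E_\infty$. The limit has no obstacles, and $\E_\infty\nu$ is a periodic bulk Gibbs measure. By (B1) and uniqueness of the extremal decomposition, $\nu=\sum_i\lambda_i\nu_i$ almost surely, with random weights $\lambda_i$.

Fix $x$ and put $q_i=\nu_i(\bs_x)$. Let $\ell_n=p_n^{-2/3}$, and let $A_n$ be the set of $y\in x+2\LL$ at distance between $\ell_n$ and $2\ell_n$ from $x$. Then
\[
p_n\ell_n\to0,\qquad p_n|A_n|\to\infty .
\]
Let $B_r(y)$ be the box of cells of radius $r$ around $y$. Let $m_y$ be the bulk probability, at $\mu$, that $y$ is empty given the configuration outside $B_r(y)$. Since $\nu_i$ is extremal, $m_x\to q_i$ in $\nu_i$-probability as $r\to\infty$. We claim that
\begin{equation}\label{eq:same}
\lim_{r\to\infty}\ \limsup_{n\to\infty}\ \max_{y\in A_n}\E_n\nu(|m_x-m_y|)=0 .
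\end{equation}

Fix $\epsilon>0$. Call $y$ $i$-good if $|m_y-q_i|<\epsilon$ and a circuit of correct cells with label $i$ surrounds $B_r(y)$ inside $B_{2r}(y)$. This is a local event, and by (B1) its $\nu_i$-probability tends to one as $r\to\infty$. By periodicity, in the double limit of (\ref{eq:same}) both $x$ and $y$ are good for some label with probability tending to one. If their labels agree, then $|m_x-m_y|<2\epsilon$.

If the labels differ, a contour separates the two circuits, because adjacent correct cells have equal labels. This contour is infinite or encloses one of $x,y$. It meets a fixed shortest nearest-neighbor path of cells from $x$ to $y$, at some distance $d\ge r$ from $\{x,y\}$, and its diameter is then at least $d$. By (\ref{eq:walls}), the probability of this is at most $Cp_n\ell_n+C\sum_{d\ge r}d\,e^{-d}$. This proves (\ref{eq:same}).

\emph{Step 3: the limit does not mix phases of different density profiles.}
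By (\ref{eq:cavity}), $\E_n[\nu(\bs_x)\mid\eta_y=1]=\E_n\nu^{\{y\}}(\bs_x)$. Therefore
\[
{\rm Cov}\bigl(\nu(\bs_x),\eta_y\bigr)
=p_n\,\E_n\Bigl[\frac{\nu(\bs_x\bs_y)}{\nu(\bs_y)}-\nu(\bs_x)\Bigr].
\]
The $\eta_y$ are independent. By the Cauchy-Schwarz inequality, the sum of these covariances over $y\in A_n$ has absolute value at most $(p_n|A_n|)^{1/2}$. Hence
\[
\frac1{|A_n|}\sum_{y\in A_n}\E_n\Bigl[\frac{\nu(\bs_x\bs_y)}{\nu(\bs_y)}-\nu(\bs_x)\Bigr]\longrightarrow0 .
\]

For fixed $r$, the boxes $B_r(x)$ and $B_r(y)$ contain no obstacle with probability tending to one. The Gibbs property then lets us replace $\bs_x,\bs_y$ by $m_x,m_y$, with an error that tends to zero. The denominators are bounded below, so (\ref{eq:same}) lets us replace $m_y$ by $m_x$. Taking $n\to\infty$ and then $r\to\infty$ gives
\[
\E_\infty\left[\frac{\sum_i\lambda_iq_i^2-(\sum_i\lambda_iq_i)^2}{\sum_i\lambda_iq_i}\right]=0 .
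\]
The numerator is a variance. Thus, almost surely, all phases with $\lambda_i>0$ have the same vacancy probability on each of the four sublattices.

Divide the phases into six classes: the gas, each of the four LDL phases, and the three HDL phases together. By symmetry, the gas and the HDL have uniform vacancy probabilities $q_G$ and $q_H$. An LDL phase has vacancy probability $q_e$ on its empty sublattice and $q_f$ on the other three. As $T\to0$ we have $q_G,q_e\to1$ and $q_H,q_f\to0$. The six profiles are distinct, so $\lambda$ is almost surely concentrated on one class.

\emph{Step 4: the probabilities of the classes are determined.}
Suppose the theorem fails along $p_n\to0$ and $\mu_n\to\mu$. Pass to limits of the two metastates in (\ref{eq:jump}). For each class, consider the difference between its probabilities in the two limits. Denote these differences by $\delta_G,\delta_1,\dots,\delta_4,\delta_H$. They sum to zero, and unstable classes are omitted.

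Lemma~\ref{lem:aw} gives $\E_n^+\ln\nu(\bs_x)=\E_n^-\ln\nu(\bs_x)$. For $x$ in sublattice $j$, the limit of this equation is
\begin{equation}\label{eq:linear}
\delta_G\ln q_G+\delta_H\ln q_H+\delta_j\ln q_e+\sum_{k\ne j}\delta_k\ln q_f=0 .
\end{equation}
The gas and the HDL are never stable together. If the LDL is unstable, only one class remains and its difference is zero.

If the LDL is stable, subtracting the equations (\ref{eq:linear}) from one another gives $\delta_1=\dots=\delta_4=:\delta$. If no other class is stable, then $\delta=0$. Otherwise one class $K\in\{G,H\}$ is stable, $\delta_K=-4\delta$, and
\[
\delta\,\ln\bigl(q_eq_f^3/q_K^4\bigr)=0 .
\]
For $K=G$ the logarithm is clearly nonzero at small $T$.

For $K=H$ we have $\mu=2+o(1)$ as $T\to0$. A molecule with six occupied neighbors has interaction energy at least $-2$. Hence
\[
q_H\ge\frac{1-o(1)}{1+3e^{\beta(\mu+2)}}=e^{-\beta(4+o(1))}.
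\]
To bound $q_f$, consider any finite excitation of the LDL reference that leaves a normally occupied site $x$ empty. By (\ref{eq:high}), its energy at $\mu=2$ is $U+N_v$.

In the reference, two of the lattice lines through $x$ are fully bonded. Each now carries at least two unbonded active arms. The two neighbors of $x$ on the third line are empty in the reference. Such a neighbor contributes one to $N_v$ if it is still empty. If it is occupied, it is active along some line not containing $x$. That line has no active arms along it in the reference, so it now carries at least two unbonded ones. All these contributions are distinct, and so $U+N_v\ge6$.

By (B1), contours around $x$ that exceed a suitable fixed size have probability at most $e^{-7\beta}$. The remaining possibilities are finitely many excitations of bounded size, each with energy at least $6-o(1)$. Thus $q_f\le e^{-\beta(6-o(1))}$. For small $T$ it follows that
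\[
q_eq_f^3\le e^{-\beta(18-o(1))}<e^{-\beta(16+o(1))}\le q_H^4 .
\]

All the differences therefore vanish. By symmetry, $g$ has the same mean in the three HDL phases. The right side of (\ref{eq:jump}) then tends to zero, which is a contradiction.
\end{proof}

At $p=0$ the same supremum is close to $3/4$ for the density and close to $2$ for the sublattice order. Theorem~\ref{thm:collapse} shows that both suprema are discontinuous at $p=0$. The liquid-liquid jump of about $1/4$ collapses in the same way.

\subsection{Density anomaly}

We now fix $p$ and follow the density along isobars. Let $P_0(\mu)=\lim_{T\to0}P(T,\mu)$. Since a site has at most four states,
\begin{equation}\label{eq:P0}
P_0(\mu)\le P(T,\mu)\le P_0(\mu)+T\ln4 .
\end{equation}
For $T>0$ the pressure increases strictly from $0$ to $\infty$ with $\mu$. The equation $P=\Pi>0$ therefore defines a continuous function $\mu(T,\Pi)$. Let $\rho(T,\Pi)$ be the right derivative of $P$ in $\mu$ at this point.

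For a finite connected set $D$, let $P_D=T\ln Z_D$, with all sites of $D$ open and empty boundary condition. At $T=0$, $P_D$ is convex and piecewise linear in $\mu$. A point where its slope changes, for some $D$, is called a \emph{filling point}.

Residual entropy at a ground-state transition is known to produce density anomalies in solvable models~\cite{silva,rizzatti}. The finite pores of the matrix supply infinitely many such transitions. Convexity will show that the rest of the system cannot cancel their effect.

\begin{theorem}\label{thm:tmd}
There are infinitely many filling points. They all exceed $-2$, they accumulate at $-2$, and every neighborhood of $2$ contains one.

Let $0<p<1$, let $\mu_0$ be a filling point and put $\Pi_0=P_0(\mu_0)$. There is $\delta>0$ such that, for every sufficiently small $T_1>0$ and all $\Pi$ in some interval $(\Pi_1,\Pi_0)$ depending on $T_1$,
\begin{equation}\label{eq:anomaly}
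\rho(T_1,\Pi)\ge\delta+\limsup_{T\to0}\rho(T,\Pi).
\end{equation}
On each of these isobars the density attains its maximum at a finite positive temperature.
\end{theorem}

\begin{proof}
A nonempty finite configuration has $U>0$. By (\ref{eq:low}), the empty configuration is then the only ground state of $D$ for $\mu\le-2$. So all filling points exceed $-2$. For large boxes $D$, the function $P_D/|D|$ at $T=0$ converges to $-e_0$, which has kinks at $\pm2$. This proves the assertions about filling points.

Translates of $D$ occur as isolated pores with density $w=(1-p)^{|D|}p^k>0$, where $k$ is the number of outer neighbors of $D$. The partition function factorizes over the components of open sites. Hence
\[
P=wP_D+\tilde P ,
\]
where $\tilde P$ is nonnegative and convex in $\mu$, and has a limit $\tilde P_0$ as $T\to0$. Taking for $D$ a large box shows that $P_0(\mu)>0$ for $\mu>-2$. Since $P_0(-2)=0$, convexity gives $\rho_-:=P_0'(\mu_0^-)>0$.

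Now choose $D$ with a filling point at $\mu_0$. Fix $K>(\ln4)/\rho_-$ and put $\mu_T=\mu_0-KT$. By (\ref{eq:P0}), for small $T$,
\[
P(T,\mu_T)\le\Pi_0-(K\rho_--\ln4)T+o(T)<\Pi_0 .
\]

As $T\to0$ along $\mu_T$, the Gibbs measure of $D$ concentrates on its ground states at $\mu_0$, with weights proportional to $e^{-KN}$. These states do not all have the same $N$. Their mean particle number $\bar N$ therefore exceeds their smallest particle number $N_-$, which is the left slope of $P_D$ at $T=0$.

By convexity, the lower limit of the slopes of $\tilde P$ at $(T,\mu_T)$ is at least $\tilde P_0'(\mu_0^-)$. Consequently,
\[
\liminf_{T\to0}\partial_\mu^+P(T,\mu_T)\ge\rho_-+2\delta,\qquad 2\delta:=w(\bar N-N_-)>0 .
\]
For small $T_1$, put $\Pi_1=P(T_1,\mu_{T_1})<\Pi_0$. The density is nondecreasing in $\mu$, so $\rho(T_1,\Pi)\ge\rho_-+\delta$ for all $\Pi>\Pi_1$.

If also $\Pi<\Pi_0$, choose $\mu'<\mu_0$ with $P_0(\mu')>\Pi$. By (\ref{eq:P0}), $\mu(T,\Pi)<\mu'$ for every $T$. Convexity then gives $\limsup_{T\to0}\rho(T,\Pi)\le\rho_-$, which proves (\ref{eq:anomaly}).

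Finally, the interaction energy is at most $3N$, so
\[
\Pi/T\ge(1-p)\ln\bigl(1+3e^{\beta(\mu-3)}\bigr).
\]
Along an isobar this forces $e^{\beta\mu}\to0$ as $T\to\infty$, and hence $\rho\le1-q_*\to0$. The function $\rho(\cdot,\Pi)$ is upper semicontinuous. Together with (\ref{eq:anomaly}), this shows that it attains its maximum in $(0,\infty)$.
\end{proof}

Since $P_0$ is strictly increasing for $\mu>-2$, the anomalous region reaches $T=0$ at infinitely many distinct pressures. The same proof gives a rise of the density with temperature at fixed $\mu\in(\mu_{T_1},\mu_0)$, which is the protocol of Ref.~\cite{ffb}. The lower bound $\delta$ comes from isolated pores, which are part of the grand canonical model. It can be far below the resolution of a simulation.

\section{Conclusion}\label{sec:conclusion}

In the thermodynamic limit, a random matrix affects the transitions and the density anomaly of the associating lattice gas very differently. No coexistence line can shift with the obstacle density. At low temperature, the bulk density jumps, latent heats and sublattice order collapse at $p=0^+$. At any $0<p<1$, a phase whose density profile is determined by the matrix coexists with no phase of a different profile. The density anomaly, by contrast, persists for every $p<1$.

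These results are compatible with steep isotherms on small lattices, and they indicate that the lines reported in Ref.~\cite{ffb} should be read as crossovers.

We have not excluded a residual jump at fixed $p$ when every metastate is irregular, although at low temperature such a jump must vanish as $p\downarrow0$. The rate in Theorem~\ref{thm:collapse}, the orientational order of the HDL and the diffusion anomaly also remain to be treated.

\end{document}
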